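# The Martin–Migliore extension of Dubreil's theorem by localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin and Migliore bounded the number of generators of the ideal of a projective subscheme in terms of its initial degree and the Koszul homology of its cohomology modules. We prove their bound in about a page, without syzygies, double complexes, spectral sequences or Dubreil's theorem itself. The key point is that inverting a linear form of the Koszul sequence kills both Koszul homology and local cohomology. We also give a direct proof of their main technical theorem, although the bound no longer depends on it.

## 1. Known results and what is new

Let $k$ be an algebraically closed field, let $S=k[x_0,\dots,x_n]$ with $n\ge1$, and let $\mathfrak m=(x_0,\dots,x_n)$. Let $I\neq0$ be the saturated homogeneous ideal of a subscheme $V\subset\mathbb P^n$. Write $\nu(I)$ for its minimal number of generators and $\alpha(I)$ for the least degree of a nonzero form in it, and put
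$$H^i_*(V)=\bigoplus_j H^i(\mathbb P^n,\widetilde I(j)).$$
Given linear forms $L_1,\dots,L_{n-1}$, write $\mathbb H_p(M)$ for the $p$-th Koszul homology of an $S$-module $M$ with respect to them.

### Known results

Dubreil [D] proved that $\nu\le\alpha+1$ for nonzero homogeneous ideals of $k[x,y]$. Migliore [M] extended this to subschemes of $\mathbb P^3$ of codimension at least two, with the correction term $\nu(\mathbb H_2(H^1_*(V)))$. The title theorem of Martin and Migliore [MM, Theorem 2.5] states that, for $V\subset\mathbb P^n$ locally Cohen–Macaulay and equidimensional and the $L_j$ general,
$$\nu(I)\le\alpha(I)+1+\sum_{i=1}^{n-2}\dim_k\mathbb H_{i+1}(H^i_*(V)).\tag{1}$$
They deduce (1) from Dubreil's theorem and their main technical result [MM, Theorem 1.1], which concerns the cohomology of syzygy modules tensored with $I$.

The shortest later proof I know is Schenzel's [Sch]. As I recall it, it applies to all homogeneous ideals of codimension at least two, and combines Dubreil's theorem with a spectral sequence relating Koszul homology to local cohomology. All references other than [MM] are from memory, as I could not search the literature.

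### The result

Let $t$ be one more linear form. For an $S$-module $N$, let $\mu(N)\in\mathbb N\cup\{\infty\}$ be the least number of generators of $N$ **as a $k[t]$-module**. Clearly $\mu(N)\le\dim_kN$.

**Theorem A.** *Let $I\ne0$ be any saturated homogeneous ideal, and let $L_1,\dots,L_{n-1},t$ be general linear forms. Then*
$$\nu(I)\le\alpha(I)+1+\sum_{i=1}^{n-2}\mu\big(\mathbb H_{i+1}(H^i_*(V))\big).$$
*In particular, (1) holds.*

The contribution is the proof, which makes two simplifications.

1. The single map $M\to\bigoplus_jM[1/L_j]$ replaces both the syzygy machinery and the spectral sequence.
2. Counting generators over $k[t]$ removes the appeal to Dubreil's theorem. It also gives $\mu$ in place of $\dim_k$ with no extra work.

Section 4 gives an independent proof of [MM, Theorem 1.1], so both principal theorems of that paper are proved in full.

The ingredients are classical. The map above is the first Čech differential, and we use it for dimension shifting. Counting over $k[t]$ is the familiar device for bounding the number of generators of an ideal in a one-dimensional Cohen–Macaulay ring by the multiplicity (compare [Sa]). I do not know of an earlier proof of (1) along these lines.

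## 2. Standard facts

The modules in (P), (K) and (C) need not be finitely generated.

**(P)** If $A\to B\to C$ is exact, then $\mu(B)\le\mu(A)+\mu(C)$. Indeed, $B$ is an extension of a submodule of $C$ by a quotient of $A$. Over the principal ideal domain $k[t]$, passing to a submodule or a quotient does not increase the number of generators.

**(K)** The functors $\mathbb H_p$ are $S$-linear and have long exact sequences. With $J=(L_1,\dots,L_{n-1})$, one has $\mathbb H_0(M)=M/JM$ and $J\,\mathbb H_p(M)=0$. Also $\mathbb H_p(M)=0$ for $p\ge n$. See [BH, §1.6].

**(C)** The local cohomology functors $H^q_{\mathfrak m}$ are $S$-linear and have long exact sequences. Each element of $H^q_{\mathfrak m}(M)$ is killed by a power of $\mathfrak m$, and $H^0_{\mathfrak m}(M)$ consists of all such elements of $M$. For $q\geq1$ one has $H^q_{\mathfrak m}(M)\cong H^q_{\mathfrak m}(M/H^0_{\mathfrak m}(M))$. See [BS, Chapters 1–2].

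**(G)** For $1\le i\le n-1$ one has $H^i_*(V)\cong H^i_{\mathfrak m}(S/I)$. If a graded submodule $N$ of a finite graded free module $F$ is saturated, meaning $H^0_{\mathfrak m}(F/N)=0$, then $H^0_*(\widetilde N)=N$. Both statements follow from the usual comparison of sheaf and local cohomology [E, Theorem A4.1], since $H^q_{\mathfrak m}(S)=0$ for $q\le n$.

## 3. Proof of Theorem A

Put $J=(L_1,\dots,L_{n-1})$.

**Lemma.** *Suppose $I+J$ is $\mathfrak m$-primary. For every $S/I$-module $M$ and every $p\ge0$,*
$$\mu(\mathbb H_p(M))\le\sum_{q\ge0}\mu\big(\mathbb H_{p+q}(H^q_{\mathfrak m}(M))\big).$$

*Proof.* We use descending induction on $p$, for all $M$ at once. For $p\ge n$ both sides vanish.

Consider the natural map
$$M\longrightarrow E=\bigoplus_{j=1}^{n-1}M[1/L_j].$$
Its kernel consists of the elements killed by a power of $J$. Since $IM=0$ and $I+J$ is $\mathfrak m$-primary, this kernel is $H^0_{\mathfrak m}(M)$. Writing $\overline M$ for the image and $M'$ for the cokernel, we get exact sequences of $S/I$-modules
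$$0\to H^0_{\mathfrak m}(M)\to M\to\overline M\to0,\qquad 0\to\overline M\to E\to M'\to0.$$

The form $L_j$ acts bijectively on $M[1/L_j]$, hence on its Koszul homology and its local cohomology. But every element of those modules is killed by a power of $L_j$, so they are zero. Thus all Koszul homology and all local cohomology of $E$ vanish. The second sequence therefore gives
$$\mathbb H_p(\overline M)\cong\mathbb H_{p+1}(M'),\qquad H^q_{\mathfrak m}(M')\cong H^{q+1}_{\mathfrak m}(\overline M)\cong H^{q+1}_{\mathfrak m}(M)\quad(q\ge0).$$
Apply (P) to the Koszul homology of the first sequence, and then the induction hypothesis to $M'$:
$$
\begin{aligned}
\mu(\mathbb H_p(M))&\le\mu\big(\mathbb H_p(H^0_{\mathfrak m}(M))\big)+\mu(\mathbb H_{p+1}(M'))\\
&\le\mu\big(\mathbb H_p(H^0_{\mathfrak m}(M))\big)+\sum_{q\ge0}\mu\big(\mathbb H_{p+1+q}(H^{q+1}_{\mathfrak m}(M))\big).\qquad\square
\end{aligned}
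$$

*Proof of Theorem A.* If $I$ is principal, there is nothing to prove. Otherwise, divide $I$ by the greatest common divisor $g$ of its generators. The resulting ideal $I:g$ is saturated, is isomorphic to $I$ up to a shift, and has no larger $\alpha$. So we may assume $\dim V\le n-2$.

Choose a nonzero form $f\in I$ of degree $\alpha=\alpha(I)$. By generality, the line defined by $J$ misses $V$, and $f$ does not vanish at the point defined by $J+(t)$. The first condition says that $I+J$ is $\mathfrak m$-primary. The second says that, writing $S/J=k[t,u]$, the coefficient of $u^\alpha$ in the image of $f$ is nonzero.

The Koszul homology of $0\to I\to S\to S/I\to0$ gives an exact sequence $\mathbb H_1(S/I)\to I/JI\to S/J$. Since $f\in I$, it remains exact when we factor out the multiples of $f$ in the last two terms:
$$\mathbb H_1(S/I)\longrightarrow I/(JI+fS)\longrightarrow S/(J+fS).$$
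The right term is generated over $k[t]$ by $1,u,\dots,u^{\alpha-1}$. The middle term surjects onto $I/(\mathfrak mI+fS)\cong (S/\mathfrak m)^{\nu(I)-1}$. Hence (P) and the Lemma give
$$\nu(I)-1\ \le\ \alpha+\mu(\mathbb H_1(S/I))\ \le\ \alpha+\sum_{i\ge0}\mu\big(\mathbb H_{i+1}(H^i_{\mathfrak m}(S/I))\big).$$
The term $i=0$ vanishes because $I$ is saturated, and the terms with $i\ge n-1$ vanish by (K). By (G), the remaining terms are those in the statement. $\square$

**Remark (the bounds are finite).** In [MM, Proposition 2.4], finiteness requires a separate induction on hyperplane sections. It can be seen directly. After the reduction above, $I+J$ is $\mathfrak m$-primary. Each $H^i_{\mathfrak m}(S/I)$ is Artinian [BS, Theorem 7.1.3]. Its Koszul homology modules are therefore Artinian and killed by $I+J$, so they have finite length.

## 4. The technical theorem of Martin and Migliore

In this section $I$ and $J$ are arbitrary saturated homogeneous ideals defining disjoint subschemes of $\mathbb P^n$. Let
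$$\cdots\to F_2\xrightarrow{\phi_2}F_1\xrightarrow{\phi_1}F_0\to J\to0$$
be the minimal graded free resolution. Put $F_{-1}=S$, and let $\phi_0$ be the composite $F_0\to J\subset S$. For $i\ge0$, factor $\phi_i$ through its image $K_i$ as
$$F_i\xrightarrow{\eta_i}K_i\xrightarrow{\psi_i}F_{i-1}.$$
For a graded map $h:M\to N$, let $h^j:H^j_*(\widetilde{M\otimes I})\to H^j_*(\widetilde{N\otimes I})$ be the induced map. Write $T_i=\operatorname{Tor}_i^S(S/I,S/J)$.

**Theorem B** ([MM, Theorem 1.1]). *For all $i,j\ge1$ there are isomorphisms $\ker\psi_i^1\cong T_i$ and exact sequences*
$$0\to\operatorname{im}\psi_{i+1}^j\to\ker\phi_i^j\to\ker\psi_i^j\to\ker\psi_{i+1}^{j+1}\to\operatorname{coker}\phi_i^j\to\operatorname{coker}\psi_i^j\to0.$$

*Proof.* For $i\ge0$ put $N_i=K_i\cap IF_{i-1}$. The multiplication map $K_i\otimes I\to N_i$ has kernel $\operatorname{Tor}_1(K_i,S/I)\cong T_{i+2}$. Its cokernel is
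$$N_i/IK_i=\ker\big(K_i/IK_i\to F_{i-1}/IF_{i-1}\big)\cong\operatorname{Tor}_1(F_{i-1}/K_i,S/I)\cong T_{i+1}.\tag{2}$$
Both are killed by $I+J$, so both sheafify to zero. Thus $\widetilde{K_i\otimes I}$ is identified with the subsheaf $\widetilde{N_i}$ of $\widetilde{IF_{i-1}}=\widetilde{F_{i-1}\otimes I}$. Together with right exactness of the tensor product, this shows that
$$0\to\widetilde{K_{i+1}\otimes I}\to\widetilde{F_i\otimes I}\to\widetilde{K_i\otimes I}\to0$$
is exact. Taking cohomology gives, for $i,j\ge0$,
$$\ker\eta_i^j=\operatorname{im}\psi_{i+1}^j,\qquad\operatorname{coker}\eta_i^j\cong\ker\psi_{i+1}^{j+1}.\tag{3}$$

The submodule $K_i\subset F_{i-1}$ is saturated, because the quotient is either $S/J$ or a submodule of a free module. The submodule $IF\subset F$ is saturated for every free $F$. Hence $N_i$ is saturated as well. By (G), $\eta_i^0$ is simply the map $IF_i\to N_i$, whose image is $IK_i$. Now (3) and (2) give
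$$\ker\psi_{i+1}^1\cong N_i/IK_i\cong T_{i+1}\qquad(i\ge0).$$

Finally, as in [MM], take the kernel–cokernel sequence of the composite $\phi_i^j=\psi_i^j\eta_i^j$:
$$0\to\ker\eta_i^j\to\ker\phi_i^j\to\ker\psi_i^j\to\operatorname{coker}\eta_i^j\to\operatorname{coker}\phi_i^j\to\operatorname{coker}\psi_i^j\to0.$$
Substituting (3) gives the required sequence. $\square$

## 5. Comparison with earlier proofs

The proof of (1) in [MM] first establishes Theorem B by an induction through several commutative diagrams. It then iterates the six-term sequences along a Koszul resolution and invokes Dubreil's theorem. Section 3 needs none of these steps.

The spectral sequence route also yields the inequality in the Lemma. To get there, one must form the Koszul–Čech double complex, identify Čech cohomology with local cohomology, and compare two convergent spectral sequences. Our proof uses two short exact sequences of modules and the fact that an operator which is both bijective and locally nilpotent can act only on the zero module. The two-variable theorem, usually derived from Hilbert–Burch, is replaced by a second use of the elementary rule (P).

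For Theorem B, the explicit formula $H^0_*(\widetilde{K_i\otimes I})=K_i\cap IF_{i-1}$ gives all the isomorphisms at once. It replaces the induction and its diagram chases.
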